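\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbf M}

\title[The chordal Komatu--Loewner equation]
{On the chordal Komatu--Loewner equation and the motion of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Bauer and Friedrich for
the chordal Loewner equation in multiply connected domains. A continuous
motion on the boundary determines the motion of the moduli until a slit
reaches the real axis, and the resulting flow consists of canonical
conformal maps. We open each slit with a Joukowski map. In these
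coordinates the vector field solves a Fredholm equation with smooth
kernel, and the equations for the moduli say that the flow is regular on
the unit circle and tangent to it. A winding number argument identifies
the lifetime. We also derive, by the same method, the Loewner equation and
the motion of moduli induced by a Jordan arc.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the chordal Loewner equation in the upper
half-plane with finitely many horizontal slits removed. Evolutions of slit
mappings in multiply connected domains go back to Komatu, see \cite{Ko}.
The chordal equation is due to Bauer and Friedrich, \cite{BF}, who used it
to extend the stochastic Loewner evolution to such domains.

The new feature, compared with the simply connected case, is that the
slits move and the vector field depends on their position. The main
existence statement of \cite{BF}, Theorem 4.1 there, makes three
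assertions. A continuous real function $\xi$ determines a unique motion of
the slits. This motion lasts until the height of a slit tends to zero.
Finally, the Loewner flow is the canonical conformal map onto the moving
domain.

The proof in \cite{BF} is a sketch, based on an interior variation. The
complete proof known to us is spread over three later papers. Chen,
Fukushima and Rohde, \cite[Section 9]{CFR}, showed by a perturbation
analysis of the Green function that the vector field is locally Lipschitz
in the slits. Chen and Fukushima, \cite[Section 5]{CF}, then constructed
the flow and showed that it consists of canonical maps. Both papers work
with Brownian motion with darning. The assertion about the lifetime was
proved, in a sharper form, by Murayama, \cite[Theorem 3.1]{Mu2}. He
transforms the evolution into an ordinary Loewner chain, using
\cite{CFS} and \cite{Mu1}, continues that chain, and applies a kernel
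theorem. For more on this theory see \cite{CFM} and \cite{Mu3}.

We prove all three assertions, together with Murayama's sharpening, in
Theorem \ref{T:main}. The proof consists of Section \ref{S:domains},
Lemma \ref{L:flow}, and the argument following the theorem. It uses
textbook function theory, the Fredholm alternative, and the basic theory
of ordinary differential equations. No domain variation, estimate of a
Green function, probability, or comparison with a Loewner chain in the
half-plane is needed.

There are three steps. First, we write the vector field as a sum with one
term for each slit, each term being a function of the Joukowski coordinate
of its slit. The boundary condition then becomes an equation $u+Ru=-b$ in
a fixed Banach space, with $R$ compact and smooth in the moduli. Second,
in the moving Joukowski coordinate the flow has possible poles at the two
tips, and the equations for the moduli state exactly that these poles
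cancel. Gronwall's inequality then keeps trajectories off the slits.
Third, away from $\xi$ the flow has bounded speed, so it has a uniform
limit at the lifetime. This limit prevents slits from shrinking to points
and from colliding.

In Theorem \ref{T:CL} and Lemma \ref{L:mm} we treat the opposite
direction, from a Jordan arc to the equations. These are Theorem 3.1 and
Lemma 4.1 of \cite{BF}, whose proofs were completed in \cite{CFR} and
\cite[Section 2]{CF}. For them we also use the classical Loewner theorem
in the half-plane. They are not needed for Theorem \ref{T:main}. We do not
consider the bilateral equation or the stochastic part of \cite{BF}.

Several of our tools are borrowed. The reduction of a Dirichlet problem
with undetermined boundary constants to a Fredholm equation is classical,
see \cite{Mi}, and expansions in Joukowski coordinates are familiar from
numerical work, see \cite{Tr}. Square-root coordinates at the tips and
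continuation across the slits appear in \cite[Section 2]{CF} and
\cite[Section 5]{Mu3}. The speed bound \eqref{E:speed} and its proof by
Koebe's theorem are Murayama's, \cite[Section 3.1]{Mu2}. The factorization
through the half-plane in Section \ref{S:evolution} is the one used in
locality computations, see \cite{LSW} and \cite{CFS}.

\section{Chordal standard domains}\label{S:domains}

\subsection{Slits and level functions}
A \emph{standard domain} is the upper half-plane $\HH$ minus $N\ge0$
disjoint horizontal segments $C_j=[z_j,z_j']$, where
\[
 z_j=x_j+iy_j,\qquad z_j'=x_j'+iy_j,\qquad x_j<x_j',\quad y_j>0 .
\]
Its \emph{moduli} $\M=(\mathbf y,\mathbf x,\mathbf x')$ range over an open
set $\mathcal M\subset\R^{3N}$, and we write $D=D(\M)$. Let $K\subset D$
be bounded and at positive distance from the slits. A conformal map $g$
from $D\setminus K$ onto a standard domain is called \emph{canonical} if
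the $j$th slits correspond for each $j$ and $g(z)-z\to0$ as $z\to\infty$.
It is classical that there is at most one such map, see
\cite[Proposition 2.3]{Mu1}.

Let $C_{N+j}$ be the mirror image of $C_j$ in $\R$, and put
\[
 \Omega=\Omega(\M)=\hat\C\setminus(C_1\cup\dots\cup C_{2N}).
\]
For $1\le j\le 2N$, the Joukowski map
\[
 J_j(w)=\frac{z_j+z_j'}{2}+\frac{z_j'-z_j}{4}\Bigl(w+\frac1w\Bigr)
\]
takes the unit disk conformally onto $\hat\C\setminus C_j$, with
$J_j(0)=\infty$. Its inverse on $\hat\C\setminus C_j$ is denoted
$J_j^{-1}$. The unit circle $\T$ goes to $C_j$, and $-1,1$ go to the tips
$z_j,z_j'$. We choose $\rho<1$ so close to $1$ that the solid ellipses
$J_j(\{\rho\le|w|\le1\})$ are disjoint. They then miss $\R$. One $\rho$
serves for all $\M$ in a compact subset of $\mathcal M$.

Consider the complement in $\hat\C$ of finitely many disjoint arcs, each a
slit or the image of a slit under a map conformal near it. We call a
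meromorphic function $F$ on this domain \emph{level} if $\Im F$ tends to a
finite constant at each arc.

\begin{lemma}\label{L:level}
A level function without poles is constant. A level function with exactly
one pole, which is simple, is univalent.
\end{lemma}

\begin{proof}
Let $F$ be non-constant, and suppose that $\Im a$ is none of the boundary
constants. Near each arc $\Im(F-a)$ has a fixed sign, so $F-a$ has winding
number zero along a curve closely surrounding that arc. By the argument
principle, $F$ takes the value $a$ as often as it has poles. Such values
$a$ are dense and $F$ is an open map. Both claims follow.
\end{proof}

\begin{lemma}\label{L:reflect}
Let $F_p$ be holomorphic in $\rho<|w|<1$, with $\Im F_p(w)\to\beta(p)$ as
$|w|\to1$, where $p$ is a finite-dimensional parameter. If $F_p(w)$ and
$\beta(p)$ are of class $C^k$ in $(p,w)$, then $F_p$ extends
holomorphically to $\rho<|w|<1/\rho$, and the extension is $C^k$ in
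$(p,w)$.
\end{lemma}

\begin{proof}
Extend by $F_p(1/\bar w)=\overline{F_p(w)}+2i\beta(p)$, and apply Cauchy's
formula on the circles $|w|=r$ and $|w|=1/r$, where $\rho<r<1$.
\end{proof}

\subsection{The vector field}
For a continuous real function $v$ on $\T$, with mean $\langle v\rangle$,
put
\[
 Sv(w)=\frac{i}{\pi}\int_\T\frac{w}{\zeta-w}\,v(\zeta)\,|d\zeta|,
 \qquad |w|<1 .
\]
Then $Sv$ is holomorphic, $Sv(0)=0$, and $\Im Sv$ is the Poisson integral
of $v-\langle v\rangle$. Let $X$ be the Banach space of $2N$-tuples
$u=(u_j)$ of continuous real functions on $\T$.

\begin{lemma}\label{L:field}
For $\M\in\mathcal M$ and $\xi\in\R$ there is a unique level function $V$
on $\Omega(\M)$ such that $V(z)-2/(z-\xi)$ is holomorphic and vanishes at
infinity. It is smooth in $(z,\M,\xi)$ for $z\ne\xi$. Each $V\circ J_j$
extends holomorphically to $\rho<|w|<1/\rho$, and the extension is smooth
in $(w,\M,\xi)$.
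\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{L:level}. For $u\in X$ define
\[
 H_u=\sum_{k=1}^{2N}(Su_k)\circ J_k^{-1},\qquad
 (Ru)_j=\Im\sum_{k\ne j}(Su_k)\circ J_k^{-1}\circ J_j\big|_\T .
\]
The function $H_u$ is holomorphic in $\Omega$ and vanishes at infinity,
and $\Im H_u\circ J_j$ has the continuous boundary values
\begin{equation}\label{E:bv}
 u_j+(Ru)_j-\langle u_j\rangle .
\end{equation}
Since the slits are disjoint, $|J_k^{-1}\circ J_j|<1$ on $\T$ for
$k\ne j$. So $R$ is an integral operator whose kernel is smooth in both
variables and in $\M$. Hence $R$ is compact on $X$ and depends smoothly on
$\M$ in the operator norm.

Suppose that $u+Ru=0$. By \eqref{E:bv}, $H_u$ is level, so $H_u=0$. The
$k$th term of $H_u$ is then minus the sum of the others, and therefore
extends holomorphically across $C_k$. By Liouville's theorem it is zero.
Thus $Ru=0$, and so $u=0$. By the Fredholm alternative $I+R$ is
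invertible, and its inverse is smooth in $\M$. Put
\[
 b_j=\Im\frac{2}{J_j-\xi}\Big|_\T,\qquad u=-(I+R)^{-1}b,\qquad
 V(z)=\frac2{z-\xi}+H_u(z).
\]
Then $V$ is smooth in all variables, and $\Im V$ tends to
$-\langle u_j\rangle$ at $C_j$. Lemma \ref{L:reflect} gives the last
claim.
\end{proof}

In particular $V$ has limits at the tips,
\[
 V(z_j)=(V\circ J_j)(-1),\qquad V(z_j')=(V\circ J_j)(1).
\]
They are smooth in $(\M,\xi)$ and have the same imaginary part.

\begin{lemma}\label{L:bounds}
We have $V(\bar z)=\overline{V(z)}$, $\Im V<0$ in $D$, and
$V(z)=2/z+O(|z|^{-2})$ at infinity. If all slits are at distance at least
$\delta>0$ from $\xi$, then
\begin{equation}\label{E:speed}
 |V(z)|\le 8/\delta\qquad\text{for }|z-\xi|\ge\delta,
\end{equation}
the tips included.
\end{lemma}

\begin{proof}
The symmetry follows from uniqueness. By Lemma \ref{L:level}, $V$ is
univalent, so by symmetry it takes no real value in $D$. The sign of
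$\Im V$ is read off near $\xi$. The integral of $V\,dz$ around a slit is
real, because along the slit $dz$ is real and $\Im V$ is constant. By the
residue theorem, the coefficient of $1/z$ at infinity differs from $2$ by
an imaginary number. By symmetry it equals $2$.

The function $2/V$ is univalent in $\Omega$, has its pole at infinity, and
vanishes at $\xi$ with derivative $1$. By Koebe's one-quarter theorem the
image of $|z-\xi|<\delta$ covers the disk of radius $\delta/4$ about $0$.
Hence $|2/V|\ge\delta/4$ in the rest of $\Omega$.
\end{proof}

\begin{remark}\label{R:Psi}
In \cite{BF} the vector field is written $-\Psi(z,\xi)$, where $\Psi$ is
holomorphic in $D$, vanishes at infinity, and has imaginary part
\[
 -\frac{\partial G(z,\xi)}{\partial n_\xi}
 -\boldsymbol\omega(z)^T\mathbf P^{-1}
 \frac{\partial\boldsymbol\omega(\xi)}{\partial n}.
\]
Here $G$ is the Green function, $\boldsymbol\omega$ the vector of harmonic
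measures of the slits, $2\pi\mathbf P$ their period matrix, and $n$ the
outer normal. This expression is constant on each slit, and it differs
from $\Im(-2/(z-\xi))$ by a bounded harmonic function vanishing on $\R$.
After reflection, $-\Psi$ therefore has the properties that characterize
$V$. Thus $V=-\Psi$, and on $C_j$ we have
$\Im V=[\mathbf P^{-1}\partial\boldsymbol\omega(\xi)/\partial n]_j$.
\end{remark}

Given functions $\M(t)$ and $\xi(t)$, we write $D_t$, $\Omega_t$,
$C_j(t)$, $J_{j,t}$ and $V_t$ for the corresponding objects at time $t$.

\section{Evolution of slit mappings}\label{S:evolution}

\subsection{Straightening the slits}
Let $D$ be a standard domain, and let $\gamma$ be a compact Jordan arc
that starts on $\R$ and otherwise lies in $D$. We use Loewner's theorem in
$\HH$, see \cite[Section 4.1]{La}. It says that $\gamma$ can be
parametrized by $s\in[0,s_\gamma]$ so that the conformal maps
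$\psi_s:\HH\setminus\gamma(0,s]\to\HH$ with $\psi_s(z)-z\to0$ at infinity
satisfy
\[
 \partial_s\psi_s(z)=\frac{2}{\psi_s(z)-U_s},
\]
where $U_s=\lim_{z\to\gamma(s)}\psi_s(z)$ is real and continuous in $s$.
Put $\psi_s(\bar z)=\overline{\psi_s(z)}$. Take $\rho$ so that the
ellipses also miss $\gamma$, and let $\phi_j=\psi_s\circ J_j$ on
$\rho\le|w|\le1$. The map $\psi_s$ bends the slits, and the next lemma
straightens them again.

\begin{lemma}\label{L:straight}
On $\Omega^s=\hat\C\setminus\bigcup_j\psi_s(C_j)$ there is a unique level
function $h_s$ such that $h_s(z)-z$ is holomorphic and vanishes at
infinity. The difference $h_s(z)-z$ is $C^1$ in $(s,z)$. Each
$h_s\circ\phi_j$ extends holomorphically to $\rho<|w|<1/\rho$, and the
extension is $C^1$ in $(s,w)$.
\end{lemma}

\begin{proof}
We argue as for Lemma \ref{L:field}, with new $H_u$ and $R$. For $u\in X$
and $\rho\le r<1$ let
\[
 Q_ru(z)=\sum_{k=1}^{2N}\frac1{2\pi i}\oint_{|w|=r}
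 \frac{Su_k(w)\,\phi_k'(w)}{\phi_k(w)-z}\,dw .
\]
Locally in $\Omega^s$ this does not depend on $r$ once $r$ is close to
$1$. It thus defines a holomorphic function $H_u$ on $\Omega^s$ that
vanishes at infinity. By the residue theorem,
\begin{equation}\label{E:jump}
 H_u\circ\phi_j=Su_j+(Q_\rho u)\circ\phi_j\qquad\text{on }\rho<|w|<1 .
\end{equation}
So $\Im H_u\circ\phi_j$ has the boundary values \eqref{E:bv}, where now
$(Ru)_j=\Im(Q_\rho u)\circ\phi_j|_\T$. The kernel of $R$ and its
$s$-derivative are continuous. Hence $R$ is compact and $C^1$ in $s$.

Suppose that $u+Ru=0$. Then $H_u=0$ by Lemma \ref{L:level}, and
\eqref{E:jump} gives $Su_j=-(Q_\rho u)\circ\phi_j$. The function
$Q_\rho u$ is holomorphic inside the curve $\phi_j(\{|w|=\rho\})$, and the
curves $\phi_j(\{|w|=r\})$ shrink as $r$ grows. So
$\max_{|w|=r}|Su_j|$ is non-increasing for $\rho<r<1$. By the maximum
principle $Su_j$ is constant, hence zero. Thus $Ru=0$ and $u=0$.

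It follows that $I+R$ has an inverse which is $C^1$ in $s$. Take
$h_s(z)=z+H_u(z)$ with $u=-(I+R)^{-1}(\Im\phi_j|_\T)_j$. Lemmas
\ref{L:level} and \ref{L:reflect} give the remaining claims.
\end{proof}

The function $h_s$ is univalent by Lemma \ref{L:level}, and it commutes
with conjugation by uniqueness. So it preserves $\R$ and maps
$\Omega^s\cap\HH$ into $\HH$. The boundary of its image consists of the
horizontal segments $(h_s\circ\phi_j)(\T)$, which are not points because
$h_s\circ\phi_j$ is non-constant. These segments do not separate the
sphere, so the image is their complement. They are disjoint because
conformal maps preserve connectivity. Therefore
\[
 g_s=h_s\circ\psi_s
\]
is the canonical map from $D\setminus\gamma(0,s]$ onto a standard domain
$D_s$. It sends the tip $\gamma(s)$ to $\xi(s)=h_s(U_s)$, which is
continuous in $s$.

\subsection{Chordal Loewner equation}
By the chain rule,
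\[
 W:=(\partial_sg_s)\circ g_s^{-1}
 =\Bigl(\partial_sh_s+\frac{2h_s'}{\,\cdot-U_s}\Bigr)\circ h_s^{-1}.
\]
The right-hand side is meromorphic in $\Omega_s$ and vanishes at infinity.
Its only pole is a simple one at $\xi(s)$, with residue $2h_s'(U_s)^2$. It
is also level. Indeed, $\Phi_j(s,w)=h_s(\phi_j(w))$ satisfies
$W\circ\Phi_j=\partial_s\Phi_j$ for $\rho<|w|<1$, and on $\T$ the function
$\Im\Phi_j$ depends only on $s$. By the uniqueness in Lemma \ref{L:field},
\[
 W=h_s'(U_s)^2\,V_s .
\]
Write $g_s(z)=z+a_s/z+\cdots$. Comparing coefficients of $1/z$ by means of
Lemma \ref{L:bounds}, we get $\partial_sa_s=2h_s'(U_s)^2>0$. Also
$a_0=0$, since $g_0$ is the identity. So $t=a_s/2$ is a $C^1$ change of
parameter, and we arrive at the following result.

\begin{theorem}[Chordal Loewner equation]\label{T:CL}
The arc $\gamma$ can be parametrized so that the canonical maps $g_t$ of
$D\setminus\gamma(0,t]$ satisfy $g_t(z)=z+2t/z+O(|z|^{-2})$. Then
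$\xi(t)=g_t(\gamma(t))$ is continuous, $g_t(z)$ is continuously
differentiable in $t$ for $z\in D\setminus\gamma(0,t]$, and
\begin{equation}\label{E:CL}
 \partial_tg_t(z)=V_t(g_t(z)),\qquad g_0(z)=z .
\end{equation}
\end{theorem}

\section{Motion of moduli}\label{S:moduli}

\subsection{The equations for the moduli}
We consider the system
\begin{equation}\label{E:mm}
 \partial_tz_j(t)=V_t(z_j(t)),\qquad \partial_tz_j'(t)=V_t(z_j'(t)),
 \qquad j=1,\dots,N .
\end{equation}
The two right-hand sides have the same imaginary part, so this is a system
for $\M(t)\in\mathcal M$. By Remark \ref{R:Psi} it is the system of
\cite[Lemma 4.1]{BF}. By symmetry, its solutions satisfy the same
equations for $N<j\le2N$.

\begin{lemma}[Motion of moduli]\label{L:mm}
The moduli of the domains $D_t$ in Theorem \ref{T:CL} satisfy
\eqref{E:mm}.
\end{lemma}

\begin{proof}
The function $\Phi=\Phi_j$, now parametrized by $t$, is $C^1$ across $\T$,
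and $\partial_t\Phi=V_t\circ\Phi$ for $\rho<|w|<1$. Passing to the limit,
we see that $\partial_t\Phi(t,\zeta)=V_t(z_j'(t))$ at every $\zeta\in\T$
with $\Phi(t,\zeta)=z_j'(t)$. Since $\Im\Phi=y_j$ on $\T$, this gives the
equation for $y_j$.

For $x_j'(t)=\max_\T\Re\Phi(t,\cdot)$ we use the usual envelope argument.
If $\zeta_t$ denotes a point where the maximum is attained, then
\[
 \Re[\Phi(t^*,\zeta_t)-\Phi(t,\zeta_t)]\le x_j'(t^*)-x_j'(t)
 \le\Re[\Phi(t^*,\zeta_{t^*})-\Phi(t,\zeta_{t^*})].
\]
As $t^*\to t$, every limit point of $\zeta_{t^*}$ is a maximum point at
time $t$. So both bounds, divided by $t^*-t$, tend to
$\Re V_t(z_j'(t))$. For $x_j$ use the minimum.
\end{proof}

\subsection{The flow near a slit}
From here on no arc is given, and we use only Section \ref{S:domains}. Let
$\xi$ be continuous, and let $\M(t)$ solve \eqref{E:mm} on a compact
interval $[0,\tau]$. Let $d(t)>0$ be the distance from $\xi(t)$ to the
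union of the slits $C_j(t)$. A \emph{trajectory} is a solution of
$\partial_tz=V_t(z)$ with $z(t)\in\Omega_t\setminus\{\xi(t),\infty\}$.
Locally, trajectories exist, are unique, and depend holomorphically on
their initial point.

\begin{lemma}\label{L:flow}
\textup{(i)} A trajectory can be continued in $[0,\tau]$, forward and
backward, as long as $|z(t)-\xi(t)|$ is bounded away from zero.

\textup{(ii)} Let $\eta>0$. A trajectory that is sufficiently close to
$C_j(s)$ at some time $s$ exists on all of $[0,\tau]$ and stays within
$\eta$ of $C_j(t)$.
\end{lemma}

\begin{proof}
Write $J_t=J_{j,t}$ and $w(t)=J_t^{-1}(z(t))$. Then $\partial_tw=Y_t(w)$,
where
\[
 Y_t(w)=\frac{V_t(J_t(w))-\partial_tJ_t(w)}{J_t'(w)} .
\]
By Lemma \ref{L:field}, the numerator is holomorphic in
$\rho<|w|<1/\rho$. The denominator has simple zeros at $\pm1$ and no
others, and \eqref{E:mm} says that the numerator vanishes at $\pm1$. So
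$Y_t$ is holomorphic in this annulus. By Cauchy's formula, $Y_t$ and
$Y_t'$ are jointly continuous in $(t,w)$.

On $\T$ the numerator is real, because both of its terms have imaginary
part $\Im\partial_tz_j$, while $wJ_t'(w)$ is imaginary. Hence
$\Re(Y_t(w)/w)=0$ on $\T$. Put $\ell(t)=-\log|w(t)|>0$, so that
$\partial_t\ell=-\Re(Y_t(w)/w)$. There are then constants
$\epsilon,L>0$, the same for all trajectories, such that
$|\partial_t\ell|\le L\ell$ whenever $\ell\le\epsilon$. Consequently, for
any two times $s,t$ at which the trajectory is defined,
\begin{equation}\label{E:gronwall}
 \min(\ell(t),\epsilon)\le e^{L\tau}\min(\ell(s),\epsilon).
\end{equation}

By \eqref{E:gronwall}, every trajectory keeps a positive distance from the
slits. If it also keeps a positive distance from $\xi$, then it is bounded
by \eqref{E:speed}. Its graph then stays in a compact subset of the domain
of the vector field, which proves (i). Claim (ii) follows from
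\eqref{E:gronwall} and (i), since $d$ has a positive minimum on
$[0,\tau]$.
\end{proof}

\subsection{Existence}
We can now prove the existence theorem.

\begin{theorem}\label{T:main}
Let $\xi:[0,\infty)\to\R$ be continuous, and let $D$ be a standard domain
with moduli $\M$.

\textup{(a)} The system \eqref{E:mm} has a unique maximal solution $\M(t)$,
$0\le t<t_\xi$, with $\M(0)=\M$. With the convention
$\inf\emptyset=\infty$,
\begin{equation}\label{E:life}
 t_\xi=\inf\{\tau:\lim_{t\nearrow\tau}y_j(t)=0\text{ for some }j\}.
\end{equation}
Moreover, if $t_\xi<\infty$, then $d(t)\to0$ as $t\nearrow t_\xi$.

\textup{(b)} For $z\in D$, equation \eqref{E:CL} has a unique maximal
solution $g_t(z)\in D_t$, $0\le t<t_z$. Either $t_z=t_\xi$, or
$\inf_{s<t_z}|g_s(z)-\xi(s)|=0$. In other words, $t_z$ is the supremum of
the times $t<t_\xi$ up to which the solution stays away from $\xi$.

\textup{(c)} For $t<t_\xi$ let $K_t=\{z\in D:t_z\le t\}$. Then $g_t$ is
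the canonical conformal map from $D\setminus K_t$ onto $D_t$, and
$g_t(z)=z+2t/z+O(|z|^{-2})$ at infinity.
\end{theorem}

\begin{proof}
By Lemma \ref{L:field}, the right-hand side of \eqref{E:mm} is smooth in
$(\M,\xi)$. So there is a unique maximal solution in $\mathcal M$, defined
on an interval $[0,t_\xi)$. We prove (b) and (c) first, and then determine
$t_\xi$.

\smallskip
\emph{The flow.} Since $V_t$ is real on $\R\setminus\{\xi(t)\}$, a
trajectory is either always real or never real. A trajectory that starts
in $D$ therefore stays in $D_t$, and (b) is Lemma \ref{L:flow}(i).

Fix $t<t_\xi$. The set $D\setminus K_t$ is open, and $g_t$ is holomorphic
and injective on it, as is any flow of a holomorphic vector field. To see
that $g_t$ is onto, follow a point of $D_t$ backward in time. Its
imaginary part increases, by Lemma \ref{L:bounds}, so it stays away from
$\xi$. By Lemma \ref{L:flow}(i) it reaches a point of $D\setminus K_t$ at
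time $0$.

By Lemma \ref{L:flow}(ii), $K_t$ is at positive distance from the slits,
and $g_t$ makes $C_j$ correspond to $C_j(t)$. By \eqref{E:speed}, a
trajectory with large initial point $z$ stays within a bounded distance of
$z$ during $[0,t]$. So $K_t$ is bounded. By \eqref{E:speed} and Cauchy's
estimates, the expansion $V_s(z)=2/z+O(|z|^{-2})$ is uniform in $s\le t$.
Integrating it along the trajectory gives the expansion of $g_t$. This
proves (c).

\smallskip
\emph{The lifetime.} Suppose that $T=t_\xi<\infty$ and that $d(t)$ does
not tend to zero as $t\nearrow T$. Then we can choose $\delta>0$ and $s<T$
with
\[
 d(s)>3\delta,\qquad \frac{8(T-s)}{\delta}<\delta,\qquad
 \max_{s\le t\le T}|\xi(t)-\xi(s)|<\delta .
\]
As long as $d(t)\ge\delta$, the tips have speed at most $8/\delta$. Each
slit has then moved by less than $\delta$ since time $s$, so that in fact
$d(t)>\delta$. Hence $d>\delta$ on all of $[s,T)$, and the slits converge
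to horizontal segments $C_j(T)$, $1\le j\le2N$. We show that these are
non-degenerate and disjoint.

The same estimate shows that a trajectory which starts at time $s$ in the
domain
\[
 B=\{z\in\C:|z-\xi(s)|>3\delta\}\setminus\bigcup_jC_j(s)
\]
remains at distance more than $\delta$ from $\xi(t)$. By Lemma
\ref{L:flow}(i), the flow $f_t$ from time $s$ to time $t$ is thus defined
on $B$ for all $t\in[s,T)$, and $|f_t-f_{t^*}|\le8|t-t^*|/\delta$. So
$f_t$ converges uniformly on $B$ to a holomorphic function $f$. It is not
constant, because $|f(z)-z|\le\delta$ and $B$ is unbounded.

Suppose that $C_j(T)$ is a single point $p$. For each $t<T$, Lemma
\ref{L:flow}(ii) shows that $f_t(z)$ approaches $C_j(t)$ as $z$ approaches
$C_j(s)$. By uniform convergence, $f(J_{j,s}(w))\to p$ as $|w|\to1$.
Reflection in $\T$ and the identity theorem make $f$ constant, a
contradiction.

Suppose next that $p\in C_j(T)\cap C_k(T)$ with $j\ne k$. The set
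$f^{-1}(p)$ is countable. Among the ellipses $J_{j,s}(\{|w|=r\})$ with $r$
close to $1$ we can therefore choose one, $\Gamma\subset B$, with
$p\notin f(\Gamma)$. It encloses $C_j(s)$ but not $C_k(s)$. For $t<T$ the
curve $f_t(\Gamma)$ moves continuously and meets no slit of $\Omega_t$. So
its winding number is $\pm1$ about $C_j(t)$ and $0$ about $C_k(t)$. But
for $t$ close to $T$, a small disk about $p$ misses $f_t(\Gamma)$ and
meets both slits, so the two winding numbers are equal. This is again a
contradiction.

The $2N$ limit segments are thus non-degenerate and disjoint. In
particular none of them lies on $\R$, since it would meet its mirror
image. So $\M(t)$ converges to a point of $\mathcal M$, and the solution
extends beyond $T$, contrary to maximality. We conclude that $d(t)\to0$
whenever $t_\xi<\infty$.

Finally, each $y_j$, $1\le j\le N$, is positive and continuous on
$[0,t_\xi)$, and it is non-increasing because $\Im V_t<0$ in $D_t$. If
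$t_\xi<\infty$, then $\min_jy_j(t)\le d(t)\to0$, so some $y_j$ tends to
zero at $t_\xi$. This gives \eqref{E:life}.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Theorem 4.1]{BF}, the equation for $g_t$ is
printed with $\Psi_t$ in place of $-\Psi_t=V_t$. This is a misprint, as
Theorem 3.1 of that paper and the case $N=0$ show.
\end{remark}

\begin{remark}
The set $\HH\setminus K_t$ is simply connected. Indeed, the complement of
$D\setminus K_t$ in the sphere has $N+1$ components, as does that of
$D_t$, and $N$ of them are the slits. If $\xi$ comes from a Jordan arc
$\gamma$, then Theorem \ref{T:CL}, Lemma \ref{L:mm} and uniqueness give
$K_t=\gamma(0,t]$. So $\xi$ determines both the moduli and the arc.
\end{remark}

\end{document}
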